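# Superfluidity of a Strongly-Interacting Bose Condensate in Toroidal Trapping Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which axially symmetric traps $V(r)+z^2$, with $V$ growing like a power $r^n$, sustain a persistent current when the number of atoms is large. For the three-dimensional Gross-Pitaevskii equation we prove that the singly quantized vortex is a local minimum of the energy if $V''(0)+\lim_{r\to\infty}V'(r)/r$ is negative, and a saddle point if this number is positive. Thus a toroidal shape and a strong repulsion do not guarantee superfluidity. In a harmonic trap, a Gaussian laser plug must be twice as high as the plug that makes the potential toroidal. In a quartic Mexican hat the vortex is always unstable at large atom number, although in a wide hat it is superfluid at intermediate atom number.

## 1 Introduction

Since the condensation of alkali-metal vapors in 1995 [1], dilute gases have offered a controlled setting for the study of superfluidity. Long-lived circulating flows have been observed in ring-shaped traps [2], and they are now the subject of a large literature [3].

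A vortex state is called superfluid when it is a local minimum of the energy in the absence of rotation. Rokhsar argued that this fails in a harmonic trap [4], and Isoshima and Machida found numerically that a central barrier can restore it [5]. Salasnich, Parola and Reatto computed the Bogoliubov spectrum of a vortex in a quartic Mexican hat with up to $5\times10^4$ atoms and found it positive [6]. On this basis the review [7] concluded that strong interactions make a toroidally trapped condensate superfluid. Later numerical work identified a non-monotonic potential and a sufficiently strong repulsion as the requirements [8], and explored pinning by laser beams [9].

On the analytical side, the energy of a displaced vortex has been computed by formal methods for harmonic traps [10] and for planar radial traps [11]. The second of these works evaluates it for monotone power laws, and notes that the outer cloud dominates when $n>2$. Rigorous results cover the stability of vortices in a uniform medium [12,13], the instability of multiply quantized vortices in planar traps [14], and vortex motion in a planar Thomas-Fermi background [15]. To our knowledge, none of these works decides whether a given toroidal trap remains superfluid as the number of atoms grows.

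In this paper we answer that question in three dimensions. The answer is the sign of

$$\sigma=V''(0)+\lim_{r\to\infty}\frac{V'(r)}{r}, \tag{1}$$

the sum of the curvatures of the trap on the axis and at infinity. The vortex is superfluid at large atom number if $\sigma<0$, and unstable if $\sigma>0$. This replaces the conclusion of [7] by a sharp criterion, and shows that the conclusion eventually fails in the very trap for which it was drawn. Section 2 collects the tools. Section 3 contains the proofs and the two theorems that follow from them.

## 2 Vortex states in external potential

We use oscillator units of the axial confinement, and normalize $\psi$ so that $\int|\psi|^2$ is proportional to $Na_s$, with $N$ the atom number and $a_s>0$ the scattering length. In cylindrical coordinates $(r,\varphi,z)$ the stationary Gross-Pitaevskii (GP) equation is

$$-\Delta\psi+(U-\mu+|\psi|^2)\psi=0,\qquad U=V(r)+z^2, \tag{2}$$

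where $V$ is smooth and even, and $V(0)=0$. We let $\mu\to\infty$ in two settings.

**(F) Fixed trap.** $V$ does not depend on $\mu$. As $r\to\infty$, $V'(r)\sim b\,r^{n-1}$ and $V''(r)=O(r^{n-2})$, with $b,n>0$. Thus $\sigma=+\infty$ when $n>2$.

**(W) Wide Mexican hat.** $V=\frac{\lambda}{4}[(r^2-r_0^2)^2-r_0^4]$, where $\lambda r_0^2=\alpha$ and $\lambda r_0^4/4=\beta\mu$, with $\alpha,\beta>0$ fixed.

The vortex state of winding $k\ge1$ is $\psi=f(r,z)e^{ik\varphi}$, with $f>0$ off the axis. The following facts are standard [14,16]. For large $\mu$ the profile $f$ exists, is unique and even in $z$, and decays rapidly with its derivatives. The function $G=f/r^k$ is smooth and positive. In a fixed trap $N$ increases to infinity with $\mu$. We write $\rho=f^2$.

The second variation of the energy at fixed $\mu$ splits into angular sectors. Take $\delta\psi=e^{ik\varphi}(A\cos l\varphi-iB\sin l\varphi)$, or a rotated copy, with $A,B$ real functions of $(r,z)$. For $l=0$ take $e^{ik\varphi}(A+iB)$. The second variation is then a positive multiple of

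$$Q_l=\langle A,(H+2\rho)A\rangle+\langle B,HB\rangle+\int\frac{l^2(A^2+B^2)-4klAB}{r^2}, \tag{3}$$

where $H=-\Delta+k^2/r^2+U-\mu+\rho$.

We call the vortex *superfluid* if the second variation is strictly positive apart from the phase mode $i\psi$. It is then a strict local minimum up to a phase, and all Bogoliubov excitations have positive energy, which is the test used in [6,7]. We call it *unstable* if some $Q_l$ with $l\geq1$ takes a negative value. Such a variation preserves $N$ to first order, so the vortex is then a saddle point at fixed $N$.

For a Schrödinger operator $\mathcal S$ and a function $u$ we shall often use the identity

$$\langle tu,\mathcal S\,tu\rangle=\int u^2|\nabla t|^2+\int t^2u\,\mathcal Su. \tag{4}$$

Since $Hf=0$, it gives $H\ge0$, and $Q_0$ vanishes only on the phase mode. For $k=1$ and $l\ge2$ we have

$$Q_l-Q_1=(l-1)\int\frac{(l+1)(A^2+B^2)-4AB}{r^2}>0.$$

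So the singly quantized vortex is superfluid exactly when the form

$$Q=Q_1=\langle A,KA\rangle+\langle B,LB\rangle-4\int\frac{AB}{r^2},\qquad L=H+\frac1{r^2},\quad K=L+2\rho, \tag{5}$$

is strictly positive. The singular terms in (5) add up to $2(A-B)^2/r^2$, so $A$ and $B$ need not vanish on the axis. A bounded function can be cut off logarithmically near the axis at arbitrarily small cost. This justifies our uses of (4), and also the maximum principle for the positive operators $K$ and $H+2\rho$ acting on bounded functions.

### 2.1 Density profile at strong interaction

We set

$$Z=\sqrt\mu,\quad \xi=1/Z,\quad \Lambda=\ln\ln\mu,\quad r_c=\Lambda\xi,\quad m=\mu-U,\quad E=\mu+|U|.$$

The *bulk* is the set $\Omega_\theta=\{m\ge\theta\mu\}$. Constants $C,c$ do not depend on $\mu$ or on the small parameters $\theta,\delta$, unless they carry a subscript $\theta$ or $\delta$. The symbol $o(\cdot)$ refers to $\mu\to\infty$ with these parameters fixed.

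In both settings $U\ge-C\mu$ and $|\nabla U|\le CE/R$. Here $R=\mu^{1/n}$ for a fixed trap with $n>2$, and $R=Z$ otherwise.

The maximum principle gives $\rho\le\mu-\inf U$. As a function on $\mathbb R^{2k+2}\times\mathbb R$, $G$ solves $\Delta G=(\rho-m)G$. The Harnack and Schauder estimates [17] on balls of radius $E^{-1/2}$ then yield

$$\rho\le C\mu,\qquad |\nabla G|\le C\sqrt E\,G,\qquad|\nabla^2G|\le CE\,G. \tag{6}$$

Next consider a ball of radius $j\xi$ around a point with $r\gg j\xi$ and $m>0$. Its first Dirichlet eigenfunction, scaled to have maximum $\epsilon$, is a subsolution of the equation for $f$ whenever $\epsilon^2\le m-\pi^2\mu/j^2-o(\mu)$. Raising $\epsilon$ from zero, and then taking $j$ large, we get

$$\rho\ge m-o(\mu)\qquad\text{uniformly as }\mu\to\infty,\ r/\xi\to\infty. \tag{7}$$

Around points of $\Omega_\theta$ with $r/\xi\to\infty$, every limit $F$ of the rescaled profiles $\xi f(x+\xi y)$ is a bounded solution of $\Delta F=F^3-sF$, with $s=\lim m/\mu$. Boundedness forces $F\le\sqrt s$, and (7) gives $F\ge\sqrt s$. The convergence is in $C^2_{\rm loc}$, so

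$$\rho=(1+o(1))\,m,\qquad|\nabla^2f|=o(\mu)f\qquad\text{in }\Omega_\theta\text{ as }r/\xi\to\infty. \tag{8}$$

Together with (6) this gives

$$c_\theta\le\frac{\rho}{\mu\min(1,r/\xi)^{2k}}\le C\qquad\text{in }\Omega_\theta. \tag{9}$$

Differentiating the equation for $f$ gives $(H+2\rho)f_z=-2zf$. Hence $y=-f_z-czf/\mu$ satisfies

$$(H+2\rho+2c/\mu)\,y=2zf\,(1-c\rho/\mu-c^2/\mu^2).$$

For small $c$ the right side is nonnegative on $z>0$, and $y$ vanishes at $z=0$. Therefore

$$-zf_z\ge c\,z^2f/\mu. \tag{10}$$

Finally, let $u\ge0$ satisfy $\Delta u\ge(U-\mu)u$, as $f$ does. If $U-\mu\ge s\mu$ on a ball of radius $\ell$ centered at $x$, the mean value inequality gives

$$u(x)\le Ce^{-c\ell\sqrt{s\mu}}\times(\text{mean of }u\text{ on the ball}). \tag{11}$$

### 2.2 Displacement of the vortex line

From now until Section 3.3 we take $k=1$. A rigid translation of the vortex corresponds to $(A,B)=(f_r,f/r)$, and

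$$Kf_r=\frac{2f}{r^3}-V'f,\qquad L\frac fr=\frac{2f_r}{r^2}. \tag{12}$$

When $U=0$ this pair is a positive zero mode, which is the basis of the stability proofs in [12,13]. In a trap $f_r$ changes sign, and there is a source term $V'f$. We remove the source by adding to $f_r$ a correction $fh$. This requires inverting

$$\mathcal Ah=K(fh)/f=-\Delta h-2\nabla\ln f\cdot\nabla h+(2\rho+r^{-2})h. \tag{13}$$

Comparison with constants bounds $|h|$ by its boundary values plus $\sup r^2|\mathcal Ah|$. In all our applications this bound is a power of $\mu$.

In the bulk one can say more. There $2\rho+r^{-2}\ge c_\theta(\mu+r^{-2})$ and $|\nabla\ln f|\le C(Z+1/r)$. So, for $\nu$ a small multiple of $Z$ depending on $\theta$, the function $\Phi(y)=\exp(\nu\sqrt{\xi^2+|y-x|^2})$ obeys $\mathcal A\Phi\ge c_\theta(\mu+r^{-2})\Phi$. If $h$ is bounded and $\mathcal Ah\le S$ in an open set $\Omega\subset\Omega_\theta$, comparison with $\Phi$ gives

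$$h(x)\le C_\theta\sup_{y\in\Omega}\frac{e^{-\nu|x-y|}S_+(y)}{\mu+r_y^{-2}}+C_\theta\sup_{y\in\partial\Omega}e^{-\nu|x-y|}h_+(y). \tag{14}$$

Put $v(r)=r+r^{n-1}$ for a fixed trap with $n>2$, and $v(r)=r$ otherwise. Suppose that $|S|\le C_\theta\,v(r+\xi)(1+\xi^2/r^2)$, that $|h|$ is at most a power of $\mu$, and that $x$ is at distance at least $\mu^{-1/4}$ from $\partial\Omega$. Then

$$h(x)\le C_\theta\,v(r+\xi)/\mu. \tag{15}$$

Suppose moreover that $r\ge r_c$, and that $S\le s+o(v(r))$ within distance $\sqrt\Lambda\,\xi$ of $x$, for a number $s=O(v(r))$. Applying (14) to $h-s/(2m(x))$ and using (8), we find

$$h(x)\le\frac{s+o(v(r))}{2m(x)}. \tag{16}$$

The corresponding lower bounds follow by changing the sign of $h$.

The stiffness of the vortex against displacement will turn out to be $-J$, where

$$J=\int_{r_c}^{\delta Z}\frac{V'(r)}{r^2}\,dr .$$

This integral is also suggested by the planar point-vortex energy of [11]. In a fixed trap with $n\le2$, the ranges $r<1$ and $r>1$ have the same logarithmic length to leading order, and they probe the two curvatures in (1). Hence, for every fixed $\delta>0$,

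$$J=\big(\tfrac12\sigma+o(1)\big)\ln\mu\quad\text{in (F) with }n\le2,\qquad J=(-\alpha+o(1))\ln\mu\quad\text{in (W)}. \tag{17}$$

## 3 Superfluidity at strong interaction

### 3.1 Vortex in a trap with negative total curvature

Here we prove that $Q>0$ for large $\mu$, in setting (F) with $\sigma<0$ and in setting (W). In both cases $J\le-\gamma\ln\mu$, with $\gamma>0$ independent of $\delta$. There is also a constant $M$ such that

$$|V''|\le M\ \text{ for }r\le Z,\qquad|V'|\le ME/Z,\qquad x\cdot\nabla U\ge\mu/M-Mm_+. \tag{18}$$

In (F) this follows from $n\le2$ and $x\cdot\nabla U\ge cU-C$. In (W) it follows from scaling and $x\cdot\nabla U\ge2U$. We fix a small $\delta$ and put

$$\theta=\delta^{7/4},\qquad\delta'=\delta^{5/4},\qquad z_j=(1-j\theta)Z.$$

A quantity is called *negligible* if it is $O(e^{-c_\delta\mu})$.

**The region far from the axis.** Let $Y=(\Gamma-1)f-x\cdot\nabla f$, with $\Gamma$ a large constant. Differentiating (2) under dilations gives

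$$(H+2\rho)Y=(2\Gamma\rho+x\cdot\nabla U-2m)f.$$

By (7) and (18) there is a constant $C_0$ such that, if $2\Gamma\ge M+2$, the right side is at least $cEf$ outside the set $\mathcal K=\{r<C_0\xi,\ m>0\}$. On $\mathcal K$ the right side is at least $-C\mu f$, while $Y\ge\Gamma f/2$ there for large $\Gamma$, by (6) and (10).

The maximum principle outside $\mathcal K$ now gives $Y>0$ off the axis. Since $K=H+2\rho+r^{-2}$, a large $\Gamma$ also gives

$$KY\ge cEf\quad\text{everywhere}. \tag{19}$$

By (6), $Y\le C(1+|x|\sqrt E)f$, and $|z|\le C\sqrt E$. Thus $KY/Y\ge c\min(1,Z/r)$, which exceeds $8/r^2$ for $r\ge\delta'Z$ and large $\mu$. Using (4) and $L\ge r^{-2}$, we get

$$Q(A,B)\ge\int\frac{8A^2+B^2-4AB}{r^2}\ge\frac12\int\frac{B^2}{r^2}\qquad\text{for }A,B\text{ supported in }r\ge\delta'Z. \tag{20}$$

Equations (12), (18) and (19) also give $K(f_r+CY/Z)\ge0$, so $f_r\ge-CY/Z$. For $Z/2\le|z|\le2Z$, (10) gives $f\le CZ|f_z|$. At such heights and at $r=\delta Z$, a negative $f_r$ therefore satisfies $|f_r|\le C(|f_z|+\delta|f_r|)$. For small $\delta$ we obtain a constant $C_1\geq1$, independent of $\delta$, such that

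$$f_r\ge-C_1|f_z|\qquad\text{for }r=\delta Z,\quad Z/2\le|z|\le2Z. \tag{21}$$

**A comparison mode near the axis.** The Thomas-Fermi approximation fails at the two ends of the vortex line. We avoid it there by tilting the ends instead of translating them, since a rigid rotation also satisfies an exact equation.

We work in the cylinder $\mathcal C=\{r<\delta Z,\ |z|<(1+\delta/(4C_1))Z\}$. In it $|V|\le M\delta^2\mu/2\ll\theta\mu$. So the part $|z|\le z_1$ lies in $\Omega_\theta$, and there $m$ is within a factor of two of $\mu-z^2$.

Let $T(z)$ be smooth, even and convex, with $T=1$ for $|z|\le z_4$ and $T'=2C_1/(\delta Z)$ for $z\ge z_3$. We can arrange $T''\le C/(\delta\theta\mu)$ and $|T'''|\le C_\delta Z^{-3}$. Then $1\le T\le2$ in $\mathcal C$. Set

$$A_T=Tf_r-T'rf_z,\qquad B_T=Tf/r.$$

From (12) and $K(rf_z)=-2zrf-2f_{rz}$ we find

$$KA_T=\frac{2B_T}{r^2}-Sf,\qquad LB_T=\frac{2A_T}{r^2}-\frac{T''f}{r}, \tag{22}$$

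$$S=TV'-2rzT'+T''\,\frac{f_r-2rf_{zz}}{f}-T'''\,\frac{rf_z}{f}.$$

We have $S=V'$ for $|z|\le z_4$, and $S\le0$ for $|z|\ge z_3$. In between, (6) and (8) give $S\le2Mr+o(r)$ as $r/\xi\to\infty$. Also $|S|\le C_\delta(r+\xi+\xi^2/r)$ for $|z|\le z_3$.

Let $h$ solve $\mathcal Ah=S\,\mathbf 1_{|z|<z_3}$ in $\mathcal C$. On the lateral wall we take $h=\mu$ for $|z|\le z_3$, decreasing to $0$ at $|z|=(z_2+z_3)/2$. On the rest of the boundary we take $h=0$. For $r\le\delta Z/2$, (15) and (16) give

$$h\le\begin{cases}(V'+o(r))/(2m),&r\ge r_c,\ |z|\le z_5,\\ (M+o(1))\,r/m,&r\ge r_c,\ |z|\le z_2,\\ C_\delta r_c/\mu,&r\le r_c,\ |z|\le z_2.\end{cases} \tag{23}$$

By (14), $h$ is negligible on $|z|=z_2$. By the maximum principle it is negligible for all $|z|\ge z_2$.

Near the two flat faces of $\mathcal C$ we have $U-\mu\ge c\delta\mu$. So (6), (10) and (11) give $A_T\ge Tf_r\ge-\eta r$ on these faces, with $\eta=\exp(-c\delta^{3/2}\mu)$. On the other hand, integrating (6) in $z$ from the bulk gives $G\ge e^{-C\theta\mu}$ on the part $|z|\le(1+2\theta)Z$ of $\mathcal C$. Since $\theta\ll\delta^{3/2}$, we have $\eta/G\le\eta^{2/3}$ there. That part contains all points of $\mathcal C$ with $m>0$, so throughout $\mathcal C$

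$$K(\eta r+\sqrt\eta f)=\eta r\,(r^{-2}+3\rho-m)+\sqrt\eta\,f\,(2\rho+r^{-2})\ge0.$$

It follows that

$$A_1=A_T+f(h+\sqrt\eta)+\eta r\qquad\text{satisfies}\qquad KA_1\ge2B_T/r^2.$$

Moreover $A_1\ge0$ on $\partial\mathcal C$. On the wall with $|z|\le z_3$ this holds because $h=\mu$ and $A_T\ge-CZf$. On the rest of the wall it follows from (21), and on the flat faces from the choice of $\eta$. Hence $A_1>0$ in $\mathcal C$ off the axis.

Now let $A,B$ be supported in $\mathcal C$. By (4), $\langle A,KA\rangle\ge\int2A^2B_T/(A_1r^2)$, and pointwise $2A^2B_T/A_1-4AB\ge-2B^2A_1/B_T$. We apply (4) to $B=tB_T$ as well, and use (22). With $w=B_T^2=T^2\rho/r^2$, the result is the scalar lower bound

$$Q(A,B)\ge\int w|\nabla t|^2-\int wt^2\left[\frac{T''}{T}+\frac{2(h+\sqrt\eta+\eta/G)}{Tr}\right]. \tag{24}$$

**Localization of the lowest mode.** Suppose, for contradiction, that the minimum of $Q$ under the constraint $\int(A^2+B^2)=1$ is not positive. Let $(A,B)$ be a minimizer. Taking absolute values, and then replacing the pair by its pointwise minimum and maximum, does not increase $Q$. So we may assume $0\le A\le B$.

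From $Q\le0$ we get $\int|\nabla B|^2\le C\mu$ and $\int U(A^2+B^2)\le\mu$. Hence

$$\int_{U\le C\mu}B^2\ge\tfrac14, \tag{25}$$

and the set $\{U\le C\mu\}$ has diameter at most a power of $\mu$.

Adding the two eigenvalue equations gives $\Delta(A+B)\ge(U-\mu)(A+B)$. By (11), the integral of $B^2$ over the region $r\le\delta Z$, $|z|\ge(1+\theta)Z$ is negligible.

Choose radial cutoffs with $\chi_i^2+\chi_o^2=1$, where $\chi_i=1$ for $r\le\delta'Z$ and $\chi_i=0$ for $r\ge\delta Z/2$. Taking them to be functions of $\ln r$, we can have $|\chi_i'|+|\chi_o'|\le\varepsilon/r$ with $\varepsilon=C/\ln(1/\delta)$. Let $\chi$ be $\chi_i$ times a cutoff in $z$ that falls from $1$ to $0$ between $|z|=(1+\theta)Z$ and $|z|=(1+2\theta)Z$.

The eigenvalue equations give $Q(\chi A,\chi B)\le\int|\nabla\chi|^2(A^2+B^2)$, and likewise for $\chi_o$. We add the two inequalities and use (20). With $t=\chi B/B_T$ this gives, up to a negligible term,

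$$Q(\chi A,\chi B)+\frac14\int\frac{\chi_o^2B^2}{r^2}\le2\varepsilon^2I,\qquad I=\int_{r>\delta'Z}\frac{wt^2}{r^2}. \tag{26}$$

**The scalar estimate.** We now omit the angular factor $2\pi$. Define

$$D=\int w|\nabla t|^2,\qquad u(z)=t(r_c,z),\qquad X=\int_{|z|<z_1}\int_{r_c}^{\delta Z}t^2\,\frac{dr}{r}\,dz,$$

and let $X_0$ be the part of $X$ with $|z|<z_5$. We need four elementary inequalities.

(a) In the domain of $X$, $w$ is comparable to $(\mu-z^2)/r^2$ by (8). Hardy's inequality $\int(t-u)^2r^{-3}dr\le\int t_r^2r^{-1}dr$ gives, over that domain,

$$\iint(t-u)^2\,\frac{dr}r\,dz\le C\frac{\delta^2}{\theta}D=C\delta^{1/4}D.$$

Consequently

$$X_0\le2\ln\mu\int_{|z|<z_5}u^2+C\delta^{1/4}D,\qquad \ln\mu\int_{|z|<z_1}u^2\le C(X+D).$$

(b) For fixed $r$ and $|z|\le z_1$, the Cauchy-Schwarz inequality gives

$$t(r,z)^2\le\frac2Z\int_{|z'|<Z/2}t^2\,dz'+\frac{C\ln(1/\theta)}{Z}\int_{|z'|<z_1}(\mu-z'^2)\,t_z^2\,dz'.$$

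Hence $X-X_0\le C\theta\ln(1/\theta)(X_0+D)$.

(c) In the core $r\le r_c$, $|z|\le z_1$, we have $c_\delta\mu^2/\Lambda^2\le w\le C\mu^2$ by (9). Since $(t-u)^2\le\ln(r_c/r)\int_0^{r_c}t_r^2\,r\,dr$,

$$\int_0^{r_c}t^2\Big(1+\frac{r_c}r\Big)r\,dr\le Cr_c^2\Big(u^2+\int_0^{r_c}t_r^2\,r\,dr\Big).$$

(d) By (10), $w/T^2$ decreases with $|z|$. Also $t$ vanishes for $|z|\ge(1+2\theta)Z$. Comparing $t(r,z)$ with its values on $z_2<|z|<z_1$, we get for each $r$

$$\int_{|z|>z_1}wt^2\,dz\le C\int_{z_2<|z|<z_1}wt^2\,dz+C\theta^2\mu\int wt_z^2\,dz.$$

We apply (24) to $(\chi A,\chi B)$ and bound its last integral from above in four pieces.

1. For $r\ge r_c$ and $|z|\le z_5$, (8) and (23) bound the term containing $h$ by $\iint(V'/r+o(1))\,t^2\,r^{-1}dr\,dz$. We write $t=u+(t-u)$ and use $|V'|\le Mr$ and $J\le-\gamma\ln\mu$. By (a), the result is at most
$$-\frac\gamma2\ln\mu\int_{|z|<z_5}u^2+C\delta^{1/4}D\le-\frac\gamma4X_0+C\delta^{1/4}D.$$

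2. For $r\ge r_c$ and $z_5<|z|<z_2$, we have $w\le C\theta\mu/r^2$. By (23) and (b), the terms containing $T''$ and $h$ are at most
$$\frac C\delta(X-X_0)\le C\delta^{3/4}\ln(1/\delta)(X_0+D).$$

3. For $r\le r_c$ and $|z|<z_2$, (23) and (c) bound these terms by $C_\delta\Lambda^2\int_{|z|<z_1}u^2+o(D)$. By (a) this is $o(X+D)$.

4. All remaining terms are bounded by a negligible factor times $\int\chi^2B^2/r$. This integral is at most $2\|\chi B\|\,\|\nabla(\chi B)\|\le C\sqrt\mu$.

For small $\delta$ and large $\mu$ we conclude, using (b) once more, that

$$Q(\chi A,\chi B)\ge c\,(X+D)-\text{negligible}, \tag{27}$$

with $c$ independent of $\delta$.

It remains to estimate $I$. By Hardy's inequality, its part with $|z|\le z_1$ is at most $CD+C_\delta\int_{|z|<z_1}u^2$. By (d), the rest is at most a constant times that part, plus $C(\theta/\delta')^2D$. Thus $I\le CD+o(X+D)$.

Since $\varepsilon\to0$ with $\delta$, (26) and (27) force $X$, $D$ and $\int\chi_o^2B^2/r^2$ to be negligible. By (a), (c) and (d), so is $\int\chi^2B^2=\int wt^2$. This contradicts (25). Hence $Q>0$, and the vortex is superfluid.

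### 3.2 Vortex in a trap with positive total curvature

Here we consider a fixed trap with $0<\sigma\le\infty$, and we construct a negative direction of $Q$. Put $P=R^{n-2}$ if $n>2$, and $P=\ln\mu$ otherwise. Fix a small $\theta$.

Let $h$ solve $\mathcal Ah=V'$ in $\Omega=\{m>\theta\mu/2,\ r<3Z\}$, with zero boundary values. Set $A_1=f_r+fh$ and $B_1=f/r$. By (12),

$$KA_1=\frac{2B_1}{r^2},\qquad LB_1=\frac{2A_1-2fh}{r^2}.$$

We use the cutoff $t=\zeta(m/\mu)\,\chi(r/Z)$. The function $\zeta(s)$ equals $0$ for $s\le\theta$ and $1$ for $s\ge\sqrt\theta$, and it is linear in $\ln s$ in between. The function $\chi$ falls from $1$ to $0$ on $[1,2]$. Then (4) gives

$$Q(tA_1,tB_1)=\int(A_1^2+B_1^2)|\nabla t|^2-2\int\frac{\rho h\,t^2}{r^3}. \tag{28}$$

In the core $r\le r_c$ we have $|A_1|+B_1\le C\Lambda\mu$, $|\nabla t|\le C_\theta/Z$ and $|h|\le C_\theta r_c/\mu$ on the support of $t$, by (6) and (15). So the core contributes $O(\Lambda^4Z)=o(ZP)$ to (28).

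Outside the core we apply (14) to $\pm A_1/f$ on $\Omega\cap\{r>\xi\}$. There $\mathcal A(A_1/f)=2/r^3$, and $A_1/f=O(Z)$ on $r=\xi$ away from $\partial\Omega$. This gives $|A_1|=o(B_1)$ on the support of $t$ for $r\ge r_c$. Hence the first term of (28), restricted to $r\ge r_c$, is at most $C\int m|\nabla t|^2/r^2$.

The derivative of $\chi$ contributes $O(Z)$ to this integral. The derivative of $\zeta$ contributes at most

$$\frac{C}{\ln^2\theta}\iint\frac{z^2+V'^2}{m}\,\frac{dr}{r}\,dz,$$

taken over $\theta\mu<m<\sqrt\theta\mu$ and $r_c<r<2Z$. For the term $z^2$ we integrate first in $z$, using $|dm|=2|z|\,dz$. For the term $V'^2$ we integrate first in $r$, using $|dm|=V'dr$ and $V'/r\le CP$. The bounded interval on which $V'$ may be negative contributes $o(1)$. Altogether,

$$\int(A_1^2+B_1^2)|\nabla t|^2\le\frac{CZP}{\ln(1/\theta)}+o(ZP). \tag{29}$$

By (8) and the two-sided form of (16),

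$$2\int\frac{\rho h\,t^2}{r^3}=\iint_{r>r_c}\frac{V'}{r^2}\,t^2\,dr\,dz+o(ZP). \tag{30}$$

Since $V'/r\ge-C$, every horizontal slice contributes at least $-C\ln\mu$. We now distinguish two cases.

- If $n>2$, each slice with $|z|\le Z/2$ has $t=1$ for $r\le cR$. It therefore contributes at least $cR^{n-2}$.
- If $n\le2$, each slice with $|z|\le(1-\theta^{1/4})Z$ has $t=1$ for $r\le c_\theta Z$. By (17) it contributes $(\sigma/2+o(1))\ln\mu$. The other slices fill a length at most $3\theta^{1/4}Z$.

In both cases (30) is at least $cZP$ for small $\theta$, with $c$ independent of $\theta$. Comparison with (29) shows that (28) is negative for small $\theta$ and large $\mu$. The vortex is unstable.

### 3.3 Multiply quantized vortices

For completeness we show that in a fixed trap a vortex with given $k\ge2$ is unstable at large $\mu$. The splitting mechanism is known [12,14], and the trial function below is the one used in [14].

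By Section 2.1, the profiles $\xi f(\xi y)$ converge locally, along subsequences, to a solution $F\le1$ of

$$-\Delta F+k^2F/r^2+F^3=F\quad\text{on }\mathbb R^3.$$

This solution is comparable to $\min(1,r)^k$, and it tends to $1$ as $r\to\infty$, uniformly in $z$.

The quotient $q=F/\tilde F$ of two such solutions obeys $-\nabla\cdot(\tilde F^2\nabla q)=\tilde F^4q(1-q^2)$. If $\sup q>1$, we translate in $z$ and pass to a limit in which the supremum is attained. This contradicts the strong maximum principle, applied in $\mathbb R^{2k+2}\times\mathbb R$. So $F$ is unique, and hence independent of $z$.

Take $A=F'/r$ and $B=kF/r^2$ in the limiting form $Q_2$. The Euler-Lagrange equation for $B$ holds exactly, and the one for $A$ has the remainder $-2F(1-F^2)/r^2$. Per unit length this gives

$$Q_2=-2\int_0^\infty FF'(1-F^2)\,\frac{dr}{r^2}=-\int_0^\infty(2F^2-F^4)\,\frac{dr}{r^3}<0.$$

The sign survives slowly varying cutoffs in $r$ and $z$. By local convergence, $Q_2$ is then negative in the trap for large $\mu$.

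### 3.4 Superfluidity criterion for power-law potentials

Sections 3.1 to 3.3 together prove the following result.

**Theorem 1.** *Consider a repulsive Bose condensate described by the GP equation in the fixed potential $V(r)+z^2$. Assume that $V$ is smooth and even, and that $V'(r)\sim b\,r^{n-1}$ and $V''(r)=O(r^{n-2})$ at infinity, with $b,n>0$. Let $k\ge1$ be fixed, and assume that the number $\sigma$ in (1) is not zero. Then, for all sufficiently large $N$, the vortex state of winding $k$ is superfluid if and only if*

$$k=1\qquad\text{and}\qquad V''(0)+\lim_{r\to\infty}\frac{V'(r)}{r}<0.$$

*In all other cases it is unstable.*

The exponent $n=2$ is thus critical. For $n<2$, any central bump with $V''(0)<0$ pins the vortex, however low it is. For $n>2$, no fixed smooth barrier does, however high it is. For $n=2$ the two curvatures compete with equal weight.

As an example, take atoms of mass $m_a$ in a harmonic trap with a Gaussian plug,

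$$V=\tfrac12m_a\omega^2r^2+U_0\,(e^{-2r^2/w_0^2}-1).$$

This potential is toroidal as soon as $U_0>m_a\omega^2w_0^2/4$. At large $N$, however, the vortex is superfluid if

$$U_0>\tfrac12m_a\omega^2w_0^2,$$

and unstable if the inequality is reversed. The threshold does not depend on the axial frequency or on the scattering length.

### 3.5 Bose condensate in a Mexican hat potential

The trap of [6,7] has $n=4$, so Theorem 1 applies to it with $\sigma=+\infty$. Section 3.1 in setting (W) applies to the same family of traps. Combining the two, we obtain our second result.

**Theorem 2.** *Let $V=\frac\lambda4[(r^2-r_0^2)^2-r_0^4]$, so that $\mu$ is measured from the top of the central barrier, whose height is $V_b=\lambda r_0^4/4$.*

*(i) For every $\lambda,r_0>0$, the singly quantized vortex is unstable for all sufficiently large $N$.*

*(ii) Fix $\alpha,\beta>0$ and let $\lambda=\alpha/r_0^2$. If $r_0$ is large enough, the singly quantized vortex is superfluid at $\mu=V_b/\beta$.*

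A wide Mexican hat therefore sustains a persistent current even after its central hole has filled, and loses it when still more atoms are added. This does not conflict with the spectra computed in [6,7], where the chemical potential, measured from the bottom of the ring, stays below $1.4$ times the barrier height. What fails is their extrapolation to arbitrarily strong interaction.

## 4 Conclusions

We have obtained a sharp criterion for the superfluidity of vortex states at large atom number, within three-dimensional GP theory. The stiffness of the vortex collects contributions from all distances between the healing length and the radius of the cloud. For this reason the distant part of the trap matters as much as the central barrier. The criterion gives an explicit threshold for a harmonic trap with a laser plug. It also shows that a quartic Mexican hat can be superfluid only up to a finite number of atoms.

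The instability we have proved is energetic: it removes the barrier against decay, but need not produce exponential growth without dissipation. We have not treated the borderline case $\sigma=0$, and our estimates do not give numerical values for the atom numbers at which the asymptotic behavior sets in.
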